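\documentclass[10pt,letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Lower bounds on the period of\\ user-irrepressible sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Periodic transmission schedules for $M$ users of a collision channel are user-irrepressible if each user has a collision-free slot in every period, whatever the offsets between the users' clocks. The shortest possible period is known to lie between $\frac89M^2$ and $(2+o(1))M^2$. In this paper we prove lower bounds that allow each user an arbitrary number of transmissions per period. We show $i)$ the optimal constant is exactly $1$ if the offsets may range over any finite abelian group, $ii)$ for cyclic offsets it is exactly $2$ among schedules that satisfy the usual cross-correlation criterion, $iii)$ for arbitrary cyclic schedules it is at least $15/14$, and $iv)$ it is at least $3/2$ if cross-correlations are bounded and the summed out-of-phase autocorrelation is $o(M^2)$. The exact constant for arbitrary cyclic schedules remains open.
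\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the worst-case delay of the slotted collision channel without feedback \cite{MasMat1985}. Each of $M$ users repeats a binary sequence of period $L$ and transmits in the slots marked by a one. A packet is received if and only if no other user transmits in its slot. We identify the sequence of user $i$ with its support $S_i\subseteq\Z_L$, and call $w_i\equiv|S_i|$ its \emph{weight}. A clock offset replaces $S_i$ by a translate. The model makes sense in any finite abelian group $G$, whose order we also denote by $L$.

\begin{definition}
A family $S_1,\ldots,S_M\subseteq G$ is \emph{user-irrepressible} (UI) if
\begin{equation}
S_i\not\subseteq\bigcup_{j\neq i}(S_j+t_j)
\end{equation}
for every $i$ and every choice of offsets $t_j\in G$.
\end{definition}

The problem is to find the least $L$ for which a UI family of $M$ sets exists. Write
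\begin{equation}
c(A,B)\equiv\max_{t\in G}|A\cap(B+t)|
\end{equation}
for the maximum Hamming cross-correlation of two sets. Irrepressibility is normally verified through the following sufficient condition.

\begin{definition}
A family is \emph{certified} if $w_i>\sum_{j\neq i}c(S_i,S_j)$ for every $i$.
\end{definition}

\subsection{Motivation}

\noindent\textbf{Delay guarantees.} The period of a UI family bounds the time between two successes of any user. The guarantee is deterministic, and it requires no acknowledgments, carrier sensing or frame synchronization. The least period measures the cost of doing without them.

\noindent\textbf{The role of the weights.} Every UI family has $w_i\geq M$. If all weights equal $M$ then all cross-correlations equal one, so the sets have no nonzero difference in common, and one can count differences. A designer may, however, use larger weights in order to tolerate larger correlations. The difference sets then overlap and this count no longer applies. A lower bound on the period has to account for that trade-off.

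\subsection{Related work}

Protocol sequences originate with Massey and Mathys \cite{MasMat1985}. Their sequences give a throughput independent of the offsets, but have a period exponential in $M$. Much shorter sequences with correlation guarantees were constructed by Nguyen, Gy\"orfi and Massey \cite{NguGyo1992} and by Wong \cite{Won2007}.

The closest work is that of Shum, Zhang and Wong \cite{ShuZha2010}. They constructed UI families of period about $2M^2$, and proved $L\geq\frac89M^2$ by shifting the other users greedily so as to block a user of least weight. These are the best general bounds known to us. Our argument in \S\ref{sec:block} adds an exchange step to this blocking method. The exchange is the shortest augmenting path of matching theory, as used in local search for set packing \cite{HurSch1989}.

Families with all cross-correlations equal to one are conflict-avoiding codes. Shum, Wong and Chen \cite{ShuWon2010} bounded their size through Kneser's theorem, using the fact that a set of weight $w$ has at least $2w-2$ nonzero differences unless a subgroup intervenes. We recover this factor of two for arbitrary correlations. For that we use the structure theorem of Green and Ruzsa \cite{GreRuz2007} and a standard rectification argument (see \cite{TaoVu2006}). Our last bound also uses Kahn's fractional form \cite{Kah1996} of the Frankl--R\"odl--Pippenger theorem.

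\subsection{Summary of bounds on the period}

Table~\ref{tab:bounds} lists the asymptotic bounds on the least value of $L/M^2$. The first two rows are sharp. The last two are not, and in particular we do not determine the constant for arbitrary cyclic families. The third row does improve the general bound $8/9$. Together with the first row, it shows that cyclic offsets cost a constant factor more than offsets in the best abelian group.

\begin{table}[ht]
\centering
\caption{Asymptotic bounds on the least value of $L/M^2$}
\label{tab:bounds}
\begin{tabular}{llccl}
\hline
Group & Families & Lower & Upper & Result\\
\hline
abelian & all UI & $1$ & $1$ & Prop.~\ref{prop:abelian}\\
cyclic & certified & $2$ & $2$ & Prop.~\ref{prop:certified}\\
cyclic & all UI & $15/14$ & $2$ & Prop.~\ref{prop:cyclic}\\
cyclic & diffuse UI (Def.~\ref{def:diffuse}) & $3/2$ & $2$ & Prop.~\ref{prop:diffuse}\\
\hline
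\end{tabular}
\end{table}

\subsection{Organization and contributions}

In \S\ref{sec:block} we combine greedy blocking with pair exchanges and obtain the sharp bound for abelian groups. In \S\ref{sec:pack} we prove a packing bound for cyclic groups, and apply it to certified and then to arbitrary families. In \S\ref{sec:diffuse} we prove a weighted packing bound, in which the weights solve the dual of a fractional blocking problem. We conclude in \S\ref{sec:conclusion}, and verify a one-variable inequality in the appendix.

All asymptotic notation refers to $M\to\infty$. We write $x^+=\max(x,0)$, and $h(A)=\sum_{s\in A}h(s)$ for a function $h$ and a set $A$. We repeatedly use the identity
\begin{equation}
\label{eq:avg}
\sum_{t\in G}|A\cap(B+t)|=|A||B|.
\end{equation}

\section{Greedy blocking and pair exchanges}
\label{sec:block}

In this section $G$ is any finite abelian group and the family is UI.

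\begin{lemma}
\label{lem:left}
Suppose $v$ users other than $i$, with one translate each, leave the set $R\subseteq S_i$ uncovered. Then $|R|\geq M-v$. In particular $w_i\geq M$.
\end{lemma}
\begin{IEEEproof}
Each of the remaining $M-1-v$ users can be shifted to cover any prescribed point of $R$, yet together they cannot cover $R$.
\end{IEEEproof}

\begin{definition}
The \emph{greedy cover of $S_i$ at level $k$} repeats the following step. Among all translates of all unused users $j\neq i$, find one containing the most uncovered points of $S_i$. If it contains at least $k$ of them, declare these points covered and $j$ used. Otherwise, or if no user is left, stop.
\end{definition}

After the greedy cover at level $3$, no unused user can cover more than two of the remaining points. We then choose the pairs optimally.

\begin{definition}
Let $R\subseteq G$ and let $U$ be a set of users. A \emph{pairing} is a collection of disjoint two-element subsets of $R$, assigned to distinct users of $U$, such that each lies in a translate of its user's set.
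\end{definition}

\begin{lemma}[pair exchange]
\label{lem:pair}
Let $|R|=r$, and suppose $c(R,S_j)\leq2$ for all $j\in U$. Take a pairing with the largest possible number $m$ of pairs, and let $U'\subseteq U$ be the users it does not use. Then all but at most $2\sqrt M$ users $j\in U'$ satisfy
\begin{equation}
\label{eq:pair}
\frac{L}{w_j}\geq r-\frac32m-\frac12\sqrt M.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $X$ be the set of unpaired points of $R$. By maximality, no translate of a user in $U'$ contains two points of $X$.

Call $j\in U'$ \emph{two-sided} at a pair $\{a,b\}$ of the pairing if there are distinct $x,x'\in X$ such that one translate of $S_j$ contains $\{a,x\}$ and another contains $\{b,x'\}$. We claim that at most two users are two-sided at a given pair. Suppose three are, with witnesses $(x_p,x_p')$ for $p=1,2,3$. If $x_p\neq x_q'$ for some $p\neq q$, then replacing $\{a,b\}$ by $\{a,x_p\}$ and $\{b,x_q'\}$ enlarges the pairing. Hence $x_1=x_2'=x_3=x_1'$, a contradiction. So if $j$ is two-sided at $b_j$ pairs, then $\sum_jb_j\leq2m\leq2M$, and $b_j\leq\sqrt M$ for all but at most $2\sqrt M$ users.

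Fix $j\in U'$. Let $n_{\rm in}$ count the shifts $t$ for which $S_j+t$ contains two paired points. Let $n_{\rm out}$ count those for which it contains one paired point and one point of $X$. Each point is covered by exactly $w_j$ shifts, so
\[
2n_{\rm in}+n_{\rm out}\leq2mw_j.
\]
If $j$ is not two-sided at $\{a,b\}$, the translates joining this pair to $X$ all contain a common point, namely $a$, or $b$, or a single point of $X$. Such a pair contributes at most $w_j$ to $n_{\rm out}$, and any other pair contributes at most $2w_j$. Thus $n_{\rm out}\leq(m+b_j)w_j$. By \eqref{eq:avg},
\[
rw_j\leq L+n_{\rm in}+n_{\rm out}\leq L+\tfrac12(3m+b_j)w_j,
\]
which gives \eqref{eq:pair} when $b_j\leq\sqrt M$.
\end{IEEEproof}

\begin{proposition}[abelian groups]
\label{prop:abelian}
Every UI family with $M\geq9$ users satisfies
\begin{equation}
\label{eq:abelian}
L\geq(M-3\sqrt M)^2.
\end{equation}
If the least weight $w$ satisfies $w^2\geq\frac97L$, then
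\begin{equation}
\label{eq:heavy}
L\geq\tfrac{567}{529}(M-3\sqrt M)^2.
\end{equation}
There are abelian groups of order $(1+o(1))M^2$ that contain a UI family of $M$ sets.
\end{proposition}
\begin{IEEEproof}
We bound the number of users needed to block a user of least weight, and reduce that bound to a function of one variable. Put $\kappa=L/w$ and $\mu=w^2/L$. Define
\[
\psi(x)=\int_0^x\frac{ds}{b(s)},\qquad
b(s)=\begin{cases}1,&s\leq1,\\ \max(3,\lceil s\rceil),&s>1,\end{cases}
\]
and let $\Psi(x)=\kappa\psi(x/\kappa)$.

\textbf{Step 1}: the greedy cover. Run the greedy cover at level $3$ on a set of weight $w$. Suppose it uses $y$ users and leaves a set $R$ of $r$ points. Every user has weight at least $w$. By \eqref{eq:avg}, a step that starts with $x$ uncovered points therefore covers at least $b(x/\kappa)$ of them. The slope of $\Psi$ on $[0,x]$ is at least $1/b(x/\kappa)$, so this step lowers $\Psi$ by at least one. Hence
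\begin{equation}
\label{eq:y}
y\leq\Psi(w)-\Psi(r).
\end{equation}

\textbf{Step 2}: the pairing. Apply Lem.~\ref{lem:pair} to $R$ and the set $U$ of the $M-1-y$ unused users. By Lem.~\ref{lem:left},
\begin{equation}
\label{eq:rest}
r-2m\geq M-y-m.
\end{equation}
We claim
\begin{equation}
\label{eq:claim}
M\leq y+\Psi(r)+3\sqrt M.
\end{equation}
This is clear if $U$ is empty. Otherwise \eqref{eq:avg} gives $r\leq2\kappa$, so
\[
\Psi(r)=\min\{r,(r+2\kappa)/3\}\geq r/2\geq m.
\]
If $|U'|\leq2\sqrt M$, the claim follows from $M=1+y+m+|U'|$. If $|U'|>2\sqrt M$, some user satisfies \eqref{eq:pair}, and hence $m\geq\frac23(r-\kappa)-\frac13\sqrt M$. Since also $m\geq0$, we get $r-m\leq\Psi(r)+\frac13\sqrt M$, and the claim follows from \eqref{eq:rest}.

\textbf{Step 3}: the one-variable bound. By \eqref{eq:y} and \eqref{eq:claim},
\[
M-3\sqrt M\leq\Psi(w)=\sqrt L\,\frac{\psi(\mu)}{\sqrt\mu}.
\]
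It remains to show $\psi(\mu)\leq\sqrt\mu$ for $\mu\leq9/7$, and $\psi(\mu)\leq\rho\sqrt\mu$ for $\mu\geq9/7$, where $\rho^2=529/567$. As $\psi$ is piecewise linear and the square root is concave, it suffices to check the ends of the linear pieces. The values
\[
\psi(1)=1,\quad\psi(\tfrac97)=\tfrac{23}{21},\quad\psi(3)=\tfrac53,\quad\psi(4)=\tfrac{23}{12}
\]
and $\psi(0)=0$ satisfy the required inequalities. For integers $k\geq4$,
\[
\psi(k+1)-\psi(k)=\frac1{k+1}\leq\frac{0.48}{\sqrt{k+1}}\leq\rho(\sqrt{k+1}-\sqrt k).
\]
This proves \eqref{eq:abelian} and \eqref{eq:heavy}.

\textbf{Finally}, let $p$ be the least prime with $p\geq M$, so that $p=(1+o(1))M$. Take $M$ lines of distinct slopes in $\Z_p^2$. They have weight $p$ and cross-correlation one, so they form a certified family.
\end{IEEEproof}

\section{A packing bound in cyclic groups}
\label{sec:pack}

From now on $G=\Z_L$. A line in $\Z_p^2$ has only one translate through the origin. We show that in a cyclic group almost every user has two translates through the origin that are nearly disjoint.

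\begin{definition}
Two distinct points $z,z'$ of a set $Z\subseteq\Z_L$ form an \emph{$(N,\eta)$-separating pair} if
\[
|Z\cap(Z+k(z-z'))|\leq\eta M\quad\text{for }k=1,\ldots,N.
\]
\end{definition}

We use the theorem of Green and Ruzsa \cite[Thm.~1.1]{GreRuz2007} in the following form. Suppose a finite subset $Y$ of an abelian group satisfies $|Y-Y|\leq C_0|Y|$. Then
\begin{equation}
\label{eq:GR}
Y\subseteq y_0+H+\Big\{\sum_{l=1}^{q}n_lg_l:0\leq n_l<N_l\Big\},
\end{equation}
where $H$ is a subgroup, $q\leq C_1$, $|H|\prod_lN_l\leq C_1|Y|$, and $C_1$ depends only on $C_0$. (The hypothesis in \cite{GreRuz2007} is on $|Y+Y|$, which is at most $C_0^2|Y|$ by the Pl\"unnecke--Ruzsa inequality \cite{TaoVu2006}.)

\begin{lemma}[separating pairs]
\label{lem:sep}
Fix $C,\eta>0$ and a positive integer $N$. Let $L\leq2M^2$, and let $Z_i\subseteq\Z_L$, $i\in I$, satisfy
\[
\eta M\leq|Z_i|\leq CM,\qquad\sum_{j\in I\setminus\{i\}}c(Z_i,Z_j)\leq CM.
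\]
Then all but $o(M)$ of the sets $Z_i$ contain at least $\eta M/8$ disjoint $(N,\eta)$-separating pairs.
\end{lemma}
\begin{IEEEproof}
Implied constants depend only on $C,\eta,N$.

\textbf{Step 1}: an exceptional set $Z$ has at least $\eta M/4$ points in one coset of a subgroup of order $O(M)$. Delete a maximal collection of disjoint separating pairs from $Z$, and call the rest $Y$. Then $|Z\setminus Y|<\eta M/4$, and $Y$ contains no separating pair of $Z$.

Let $P=\{d:|Z\cap(Z+d)|>\eta M\}$. By \eqref{eq:avg}, $|P|=O(M)$. Every nonzero $d\in Y-Y$ has $kd\in P$ for some $k\leq N$. Multiplication by $k$ is at most $k$-to-one on $\Z_L$, so $|Y-Y|\leq1+N^2|P|=O(|Y|)$. Thus \eqref{eq:GR} holds. Fix a coefficient vector $n(y)\in\Z^q$ for each $y\in Y$.

Put $\|n\|=\max_l|n_l|/N_l$ and $\phi(n)=\sum_ln_lg_l$. Call $n\in\Z^q$ a \emph{short relation} if $\phi(n)\in H$ and $\|n\|\leq N+1$. Let $V\subseteq\R^q$ be the span of the short relations, and let
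\[
H'=H+\phi(V\cap\Z^q).
\]
The space $V$ has a basis of short relations. Subtracting an integer combination of this basis reduces any vector of $V\cap\Z^q$ to one of norm at most $q(N+1)$. Therefore
\[
|H'|\leq|H|\prod_l\big(2q(N+1)N_l+1\big)=O(M).
\]

Choose a linear form $\xi$ on $\R^q$ that vanishes on $V$ and at no integer vector outside $V$. A generic form vanishing on $V$ has this property. Write $\xi_y=\xi(n(y))$. Points of $Y$ with the same value of $\xi_y$ lie in one coset of $H'$. If $\xi_y$ is constant on $Y$, we are done. Otherwise let $z$ maximize and $z'$ minimize $\xi_y$ over $Y$.

Suppose $y-y'=k(z-z')$ with $y,y'\in Y$ and $1\leq k\leq N$. Then $n(y)-n(y')-k(n(z)-n(z'))$ is a short relation, so
\[
\xi_y-\xi_{y'}=k(\xi_z-\xi_{z'}).
\]
This forces $\xi_y=\xi_z$, and hence $y\in z+H'$. It follows that
\[
|Z\cap(Z+k(z-z'))|\leq|Y\cap(z+H')|+2|Z\setminus Y|.
\]
The pair $z,z'$ is not separating, so $|Y\cap(z+H')|\geq\eta M/4$.

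\textbf{Step 2}: counting exceptional sets. Suppose Step 1 yields the same subgroup $H'$ for $Z_i$ and $Z_j$. Applying \eqref{eq:avg} inside $H'$ gives
\[
c(Z_i,Z_j)\geq(\eta M/4)^2/|H'|=\Omega(M).
\]
By the hypothesis on the correlations, each subgroup arises for only $O(1)$ indices. The number of subgroups of $\Z_L$ is the number of divisors of $L$, which is $O(L^{1/4})=o(M)$.
\end{IEEEproof}

\begin{proposition}[packing bound]
\label{prop:pack}
Fix $C,\beta>0$. Let $L\leq2M^2$ and $|I|\leq M$. For sets $R_i\subseteq\Z_L$, $i\in I$, put
\[
e_i\equiv\sum_{j\in I\setminus\{i\}}\big(c(R_i,R_j)-1\big).
\]
If the $R_i$ are nonempty and $e_i+\beta M\leq|R_i|\leq CM$ for every $i$, then $L\geq2\beta M|I|-o(M^2)$.
\end{proposition}
\begin{IEEEproof}
Fix $\eta\in(0,\beta)$. Apply Lem.~\ref{lem:sep} with $N=1$ and with $C+1$ in place of $C$. After discarding $o(M)$ indices, each $R_i$ has a separating pair $z_i,z_i'$. Let
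\[
F_i=\big((R_i-z_i)\cup(R_i-z_i')\big)\setminus\{0\},
\]
so that $|F_i|\geq2|R_i|-\eta M-1$. The set $F_i\cap F_j$ lies in the union of four intersections of a translate of $R_i$ with a translate of $R_j$. Each of these contains $0$, so $|F_i\cap F_j|\leq4(c(R_i,R_j)-1)$. Bonferroni's inequality gives
\begin{align*}
L&\geq\sum_i\Big(|F_i|-\frac12\sum_{j\neq i}|F_i\cap F_j|\Big)\\
&\geq\sum_i\big(2|R_i|-2e_i-\eta M-1\big).
\end{align*}
Since $\eta$ is arbitrary, the result follows.
\end{IEEEproof}

\begin{proposition}[certified families]
\label{prop:certified}
The least period of a certified family of $M$ users in a cyclic group, with arbitrary weights, is $(2+o(1))M^2$.
\end{proposition}
\begin{IEEEproof}
For the lower bound we may assume $L\leq2M^2$. By \eqref{eq:avg}, $c(S_1,S_j)\geq w_1w_j/L$, so certification gives $\sum_{j\neq1}w_j<L$. Fix $\epsilon>0$, and let $I$ be the set of users of weight at most $2M/\epsilon$. Then $|I|\geq(1-\epsilon)M-1$. Certification also gives
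\[
w_i\geq M+\sum_{j\neq i}\big(c(S_i,S_j)-1\big).
\]
So Prop.~\ref{prop:pack} applies with $R_i=S_i$ and $\beta=1$, and yields $L\geq(2-2\epsilon-o(1))M^2$.

The upper bound is known \cite{ShuZha2010}; we include a short construction. Let $p$ be the least prime with $p\geq M$, let $q=2M-1$, and put
\[
S_i=\{a(1+iq):0\leq a<M\}\subseteq\Z_{pq},\qquad1\leq i\leq M.
\]
Suppose $a(1+iq)=a'(1+jq)$ in $\Z_{pq}$ with $0<|a|,|a'|<M$. Reduction modulo $q$ gives $a=a'$. Then $p$ divides $a(i-j)$, so $i=j$. Thus the weights are $M$ and the cross-correlations are one.
\end{IEEEproof}

We now drop the certification assumption. Blocking handles large weights and packing handles small ones.

\begin{proposition}[arbitrary cyclic families]
\label{prop:cyclic}
For all sufficiently large $M$, every UI family of $M$ users in $\Z_L$ has $L>\frac{15}{14}M^2$.
\end{proposition}
\begin{IEEEproof}
Suppose $L\leq\frac{15}{14}M^2$ and $M$ is large.

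\textbf{Step 1}: most users have small weight. Since $\frac{567}{529}>\frac{15}{14}$, inequality \eqref{eq:heavy} fails. The least weight therefore satisfies $w^2<\frac97L$, which gives $w\leq1.174M$.

Let $y,r,m,U'$ be as in the proof of Prop.~\ref{prop:abelian}. From $w\geq3y+r$ and \eqref{eq:rest} we get
\[
2y+m\leq w-M\leq0.174M.
\]
Hence $|U'|=M-1-y-m\geq0.826M-1$. Again by \eqref{eq:rest},
\[
r-\tfrac32m\geq M-y-\tfrac12m\geq0.913M.
\]
Since $\frac{15}{14}<0.913\cdot1.174$, Lem.~\ref{lem:pair} provides a set $I$ of $(0.826-o(1))M$ users, each of weight at most $1.174M$.

\textbf{Step 2}: packing their remainders. For $i\in I$, run the greedy cover of $S_i$ at level $2$. Suppose its steps cover $c_1,\ldots,c_v$ points and leave the set $R_i$. Put $\sigma=\sum_l(c_l-1)$, so that $\sigma\geq v$. By Lem.~\ref{lem:left},
\[
|R_i|=w_i-\sigma-v\geq M-v.
\]
Thus $\sigma\leq w_i-M\leq0.174M$ and $|R_i|\geq M-\sigma$.

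By the greedy rule, the user $j$ chosen at step $l$ has $c(R_i,S_j)\leq c_l$, and each unused user has $c(R_i,S_j)=1$. So $e_i\leq\sigma$ and $|R_i|-e_i\geq M-2\sigma\geq0.652M$. Prop.~\ref{prop:pack} now gives
\[
L\geq(2\cdot0.652\cdot0.826-o(1))M^2>1.077M^2,
\]
which contradicts $L\leq\frac{15}{14}M^2$.
\end{IEEEproof}

\section{Fractional blocking and weighted packing}
\label{sec:diffuse}

Greedy blocking is wasteful when the weights are well above $M$. Under the following assumption the users can be shifted almost without waste, and the bound improves substantially.

\begin{definition}
\label{def:diffuse}
A sequence of families with $M\to\infty$ is \emph{diffuse} if there is a constant $K$ such that $c(S_i,S_j)\leq K$ for all $i\neq j$, and
\begin{equation}
\label{eq:auto}
\max_{d\neq0}\sum_j|S_j\cap(S_j+d)|=o(M^2).
\end{equation}
\end{definition}

Individual users may have large autocorrelations, provided few of them do so at the same shift. The construction in Prop.~\ref{prop:certified} is diffuse, since each nonzero difference belongs to at most one user.

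\begin{proposition}[diffuse families]
\label{prop:diffuse}
Every diffuse sequence of UI families in cyclic groups satisfies $L\geq(\frac32-o(1))M^2$.
\end{proposition}

The proof uses two auxiliary results. The first is Kahn's theorem \cite{Kah1996} (see also \cite{KahKay1997}). For every $k$ and $\gamma>0$ there is a $\delta>0$ with the following property. Suppose a hypergraph has edges of size at most $k$, and nonnegative edge weights $x_e$ such that $\sum_{e\ni v}x_e\geq1$ for every vertex $v$ and $\sum_{e\ni v,v'}x_e\leq\delta$ for all $v\neq v'$. Then at most $(1+\gamma)\sum_ex_e$ edges suffice to cover all vertices.

The second concerns the concave nondecreasing function
\begin{equation}
g(f)\equiv\min\big\{6f,\ \tfrac13+2f,\ \tfrac12+f,\ 1\big\},\qquad f\geq0.
\end{equation}

\begin{lemma}
\label{lem:g}
$i)$ For every integer $k\geq0$ and every $f\geq0$, we have $1/(1+k)\geq g(f)-kf$.

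$ii)$ If $\lambda$ is uniform on $[\frac12,1]$, then for every $a\in[0,1]$,
\[
\E\Big[\big(1+\mathbb{I}_{2\lambda a\geq1}\big)\,g\big((\tfrac12-\lambda(1-a))^+\big)\Big]\geq3a-1.
\]
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Prop.~\ref{prop:diffuse}]
We first show that no user can be blocked even fractionally. Duality then assigns a weight to each point of each user. We use these weights to select separating pairs, and finish with a weighted form of the packing argument.

We may assume $L\leq2M^2$. For large $M$, Prop.~\ref{prop:abelian} gives $L\geq M^2/2$. By \eqref{eq:avg}, $w_iw_j\leq KL$ for $i\neq j$, so every weight lies in $[M,2KM]$. Fix $\epsilon\in(0,1)$ and set
\[
\gamma=\frac{\epsilon}{3K},\quad N=\Big\lceil\frac K\epsilon\Big\rceil,\quad\eta=\min\Big\{\frac\gamma2,\frac\epsilon N\Big\},\quad D=\frac{64K}{\eta^2}.
\]
Let $U$ be a set of $n=\lfloor(1-\epsilon)M\rfloor$ users. A \emph{plan against} $i\in U$ assigns to each $j\in U\setminus\{i\}$ a random shift $t_j$ with $\Prob(t_j=t)\leq D/L$ for all $t$. Its \emph{load} at $s\in S_i$ is $\ell(s)=\sum_j\Prob(s\in S_j+t_j)$.

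\textbf{Step 1}: for large $M$, every plan satisfies
\begin{equation}
\label{eq:deficit}
\sum_{s\in S_i}(1-\ell(s))^+\geq\gamma M.
\end{equation}
Suppose not. Form a hypergraph on the disjoint union of $S_i$ and $U\setminus\{i\}$. For each $j$ and $t$, give weight $\Prob(t_j=t)$ to the edge $\{j\}\cup(S_i\cap(S_j+t))$, adding the weights of equal edges. Give weight $(1-\ell(s))^+$ to the edge $\{s\}$.

Edges have size at most $K+1$, and each vertex receives weight at least one. A user $j$ and a point share weight at most $Dw_j/L=o(1)$. Two points share weight $o(1)$ by \eqref{eq:auto}, and two users share none. By Kahn's theorem, the vertices can be covered by at most
\[
(1+\gamma)(n-1+\gamma M)\leq n-1+3\gamma M
\]
edges. Keep one edge through each of the $n-1$ users. The other edges contain at most $3K\gamma M=\epsilon M$ points. So these users can leave at most $\epsilon M<M-(n-1)$ points of $S_i$ uncovered, contrary to Lem.~\ref{lem:left}.

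\textbf{Step 2}: dual weights. The plans form a polytope, and the left side of \eqref{eq:deficit} is the maximum of $\sum_sa(s)(1-\ell(s))$ over $a\in[0,1]^{S_i}$. By the minimax theorem, a single $a$ satisfies
\[
\sum_sa(s)\ell(s)\leq a(S_i)-\gamma M
\]
for all plans. In particular $a(S_i)\geq\gamma M$, so the $\lfloor\gamma M\rfloor$-th largest value $a^*$ of $a$ is positive. Truncating $a$ at $a^*$ lowers its sum by at most $\gamma M$. Define $\alpha_i=\min(a/a^*,1)$ on $S_i$ and $\alpha_i=0$ elsewhere, and put $W_i=\alpha_i(S_i)$. Then every plan against $i$ satisfies
\begin{equation}
\label{eq:dual}
\sum_{j\in U\setminus\{i\}}\E\,\alpha_i(S_j+t_j)\leq W_i,
\end{equation}
and the set $T_i=\{s:\alpha_i(s)=1\}$ has at least $\eta M$ points. Taking uniform shifts in \eqref{eq:dual} gives
\begin{equation}
\label{eq:duty}
\sum_{j\in U\setminus\{i\}}w_j\leq L.
\end{equation}

\textbf{Step 3}: choice of a threshold. For $\lambda\in[\frac12,1]$ let $\theta=1/(2\lambda)$, and define
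\[
u_i=(\alpha_i+\theta-1)^+,\quad h_i=g(\lambda u_i),\quad Z_i=\{s:\alpha_i(s)\geq\theta\}.
\]
Put $V_i=h_i(S_i)+h_i(Z_i)$. If $\lambda$ is uniform, then $\E[4\lambda]=3$, and Lem.~\ref{lem:g} gives $\E V_i\geq3W_i-w_i$. We can therefore fix a value $\lambda_i$, with threshold $\theta_i$, for which
\begin{equation}
\label{eq:choice}
V_i-4\lambda_i(W_i-n+1)\geq3(n-1)-w_i.
\end{equation}

Since $T_i\subseteq Z_i\subseteq S_i$, Lem.~\ref{lem:sep} applies with $C=2K$. It gives a set $I\subseteq U$ of $n-o(M)$ users, each with at least $\eta M/8$ disjoint $(N,\eta)$-separating pairs in $Z_i$. Let $B_i$ be the union of these pairs. Independently for each $i\in I$, choose one pair uniformly and order it at random as $(z_i,z_i')$. Put
\begin{align*}
F_i&=\big((S_i-z_i)\cup(S_i-z_i')\big)\setminus\{0\},\\
f_i(d)&=\lambda_i\big(u_i(z_i+d)+u_i(z_i'+d)\big).
\end{align*}
Note that $f_i$ vanishes outside $F_i\cup\{0\}$.

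\textbf{Step 4}: for every choice of the pair,
\begin{equation}
\label{eq:size}
\sum_{d\in F_i}g(f_i(d))\geq V_i-3\epsilon M-1.
\end{equation}
Let $\Delta=z_i-z_i'$. Call $s\in Z_i$ \emph{isolated} if $s+k\Delta\notin Z_i$ for $k=1,\ldots,N$. At most $N\eta M\leq\epsilon M$ points of $Z_i$ are not isolated. The segments $\{s,s+\Delta,\ldots,s+N\Delta\}$ starting at isolated points are pairwise disjoint, and each has $N+1$ elements.

Let $A\subseteq S_i$. At most $|A|/N\leq2\epsilon M$ segments lie entirely in $A$. Every other segment that starts in $A$ contains a point $s'\in A$ with $s'+\Delta\notin A$. Consequently
\begin{align*}
|A\cup(A-\Delta)|&=|A|+|A\setminus(A-\Delta)|\\
&\geq|A|+|A\cap Z_i|-3\epsilon M.
\end{align*}
Take $A=\{s:h_i(s)>\tau\}$ and integrate over $\tau\in[0,1]$. This gives
\[
\sum_s\max\{h_i(s),h_i(s+\Delta)\}\geq V_i-3\epsilon M.
\]
Since $g$ is nondecreasing, $g(f_i(d))$ is at least the summand at $s=z_i'+d$. Omitting $d=0$ costs at most one, and \eqref{eq:size} follows.

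\textbf{Step 5}: the overlaps. Let $k_i(d)$ be the number of $j\in I\setminus\{i\}$ with $d\in F_j$. We claim
\begin{equation}
\label{eq:overlap}
\E\sum_{d\in F_i}k_i(d)f_i(d)\leq4\lambda_i(W_i-n+1).
\end{equation}
We construct a plan against $i$. For $j\in I\setminus\{i\}$, draw $z\in B_i$ and $z^*\in B_j$ uniformly and independently, and let
\[
X_j=\sum_{d\in(S_j-z^*)\setminus\{0\}}u_i(z+d).
\]
If $X_j>0$, take $t_j=z-z^*$. This translate contains $z$, where $\alpha_i\geq\theta_i$. It also contains the points counted in $X_j$, and $\alpha_i=u_i+1-\theta_i$ wherever $u_i>0$. Hence $\alpha_i(S_j+t_j)\geq1+X_j$. If $X_j=0$, or if $j\in U\setminus I$, take $t_j=s-s^*$ with $s\in T_i$ and $s^*\in S_j$ uniform and independent. Then $\alpha_i(S_j+t_j)\geq1$.

The sets $B_i,B_j,T_i,S_j$ each have at least $\eta M/4$ points, and $c(S_i,S_j)\leq K$. So each of the two rules produces a given shift with probability at most $16K/(\eta M)^2\leq D/(2L)$. We have thus defined a plan, and \eqref{eq:dual} gives $\sum_j\E X_j\leq W_i-n+1$.

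The function $f_i$ has two terms, and $F_j$ is covered by two translates. Each of the four combinations contributes $\lambda_i\E X_j$ in expectation, so $\E f_i(F_j)\leq4\lambda_i\E X_j$. Summing over $j$ proves \eqref{eq:overlap}.

\textbf{Finally}, share each element of $\bigcup_iF_i$ equally among the sets that contain it. This gives
\[
L\geq\sum_{i\in I}\sum_{d\in F_i}\frac1{1+k_i(d)}.
\]
Apply part $i)$ of Lem.~\ref{lem:g} and take expectations. By \eqref{eq:size}, \eqref{eq:overlap} and \eqref{eq:choice},
\[
L\geq\sum_{i\in I}\big(3(n-1)-w_i-3\epsilon M-1\big).
\]
By \eqref{eq:duty}, $\sum_{i\in I}w_i\leq L+2KM$. Therefore
\[
2L\geq\big(3(1-\epsilon)^2-3\epsilon-o(1)\big)M^2,
\]
and $\epsilon$ was arbitrary.
\end{IEEEproof}

\begin{remark}
Condition \eqref{eq:auto} is used only in Step 1, to turn random shifts into a single blocking pattern. The fact that the group is cyclic is used only through Lem.~\ref{lem:sep}. It cannot be dropped, because the lines in $\Z_p^2$ form a diffuse sequence.
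\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have determined the least period of a UI family asymptotically in two settings. It is $M^2$ when the group of offsets may be any finite abelian group, and $2M^2$ for certified cyclic families. In the second setting, larger weights and larger correlations therefore bring no first-order gain. For arbitrary cyclic families we have raised the lower bound from $\frac89M^2$ to $\frac{15}{14}M^2$, and to $\frac32M^2$ for diffuse families.

The main remaining question is whether $2M^2$ is asymptotically optimal for all cyclic families. A natural first step is to remove the assumptions of Prop.~\ref{prop:diffuse}, which would require a rounding argument for users that share short patterns or have large cross-correlations.

\section{Appendix}

\subsection{Proof of Lem.~\ref{lem:g}}

The breakpoints of $g$ are $\frac1{12},\frac16,\frac12$, where it takes the values $\frac12,\frac23,1$.

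\underline{Proof of part $i)$}

For $k\leq2$, the function $1/(1+k)+kf$ is one of the terms in the definition of $g$. For $k\geq3$, consider $1/(1+k)+kf-g(f)$. It is linear on $[0,\frac1{12}]$ and positive at $0$. At $\frac1{12}$ it equals $\frac{(k-2)(k-3)}{12(k+1)}\geq0$. It is nondecreasing beyond $\frac1{12}$, where $g$ has slope at most $2$.

\underline{Proof of part $ii)$}

Put $f=(\frac12-\lambda(1-a))^+$, and write the expectation as $A+B$, where
\[
A=\E\,g(f),\qquad B=\E\big[\mathbb{I}_{2\lambda a\geq1}\,g(f)\big].
\]
Direct integration gives
\[
\int_0^{1/4}g=\frac{37}{288}>\frac18,\qquad\int_{1/12}^{7/24}g=\frac{161}{1152}.
\]

Suppose first that $a\leq\frac12$. Since $g$ is concave and $g(0)=0$, we have $\int_0^xg\geq(4x)^2\int_0^{1/4}g\geq2x^2$ for $x\leq\frac14$. Hence
\[
A=\frac2{1-a}\int_0^{a/2}g\geq\frac{a^2}{1-a}=3a-1+\frac{(2a-1)^2}{1-a}.
\]

Now let $a=\frac12+y$ with $0<y\leq\frac12$. We must show $A+B\geq\frac12+3y$. For $0\leq y\leq\frac12$ the positive part in $f$ is inactive, so $A$ is concave in $y$. Its values at $y=0,\frac1{12},\frac16$ are $\frac{37}{72},\frac{161}{240},\frac34$. The event $2\lambda a\geq1$ has probability $2y/a$. Given this event, $f$ is uniform on $[y,y/a]$. By concavity of $g$,
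\[
B\geq\frac{2y}a\cdot\frac{g(y)+g(y/a)}2\geq\frac{2y}a\,g(y).
\]
There are three cases.

\begin{itemize}
\item Case 1: $y\geq\frac16$. Here $f\in[\frac16,\frac12]$, so $A=\frac58+\frac34y$. Also $g(y)=a$, so $B\geq2y$. Thus $A+B\geq\frac58+\frac{11}4y\geq\frac12+3y$.

\item Case 2: $\frac1{12}\leq y\leq\frac16$. Concavity gives $A\geq\frac7{12}+y$. Also $g(y)/a\geq\frac67$, so $B\geq\frac{12}7y$. Thus $A+B\geq\frac7{12}+\frac{19}7y\geq\frac12+3y$.

\item Case 3: $y\leq\frac1{12}$. Concavity gives $A\geq\frac{37}{72}+\frac{113}{60}y$. We have $1/a\geq\frac{12}7$ and $g(y)=6y$. Since $g(x)\geq\frac{13}3x$ on $[0,\frac17]$, we also have $g(y/a)\geq\frac{52}7y$. So $B\geq\frac{24}7\cdot\frac{47}7y^2\geq23y^2$, and
\[
A+B-\tfrac12-3y\geq23y^2-\tfrac{67}{60}y+\tfrac1{72}.
\]
This quadratic is positive, because $(\frac{67}{60})^2<\frac{92}{72}$.
\end{itemize}
This completes the proof. \hfill$\square$

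\end{document}
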